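\documentclass[a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,mathrsfs,enumitem,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)}}

\renewcommand{\leq}{\leqslant}
\newcommand{\Opens}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Down}{{\Downarrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\dc}{{\triangledown}}
\newcommand{\bool}[1]{\mathsf{B}_{#1}}
\DeclareMathOperator{\idl}{\mathsf{idl}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\rel}{\mathsf{rel}}
\DeclareMathOperator{\patch}{\mathsf{patch}}
\DeclareMathOperator{\spec}{\mathsf{spec}}
\newcommand{\DLat}{\mathbf{DLat}}
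\newcommand{\Heyt}{\mathbf{Heyt}}
\newcommand{\CohFrm}{\mathbf{CohFrm}}
\newcommand{\HFrm}{\mathbf{HFrm}}
\newcommand{\EFrm}{\mathbf{EFrm}}
\newcommand{\ELoc}{\mathbf{ELoc}}
\newcommand{\OSLoc}{\mathbf{OSLoc}}

\title{Localic Esakia Duality via Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Localic Esakia duality, due to van der Schaaf, states that Townsend's localic Priestley duality restricts to a duality between Heyting frames and Esakia locales, and that this restriction factorises through Esakia frames. The original proof combines Townsend's theorem with a general theory of conic frames.

We give a short constructive proof that uses neither. It rests on one interpolation lemma for the preorder defined by a lattice of clopens on a Stone locale. Townsend's theorem, the openness of the source map and the description of p-morphisms all follow from special cases of this lemma. We obtain the full duality, with the same functors and for both classes of morphisms.
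\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\emph{Priestley duality}~\cite{Pri70} presents a distributive lattice as the clopen upper sets of an ordered Stone space. \emph{Esakia duality}~\cite{Esa74} singles out the Heyting algebras, which belong to the spaces where open sets have open down-closures. Both dualities need a choice principle to supply enough points. Townsend~\cite{Tow97} removed this need from the first by passing to locales, obtaining an equivalence $\CohFrm^\op\simeq\OSLoc$ between coherent frames and \emph{ordered Stone locales}. Van der Schaaf~\cite{vdS26b} has done the same for the second, showing that Townsend's equivalence restricts and factorises as
\[
\HFrm^\op\simeq\EFrm^\op\simeq\ELoc .
\]
Here $\HFrm$ consists of the \emph{Heyting frames} of~\cite{BCM23}. An \emph{Esakia locale} is an ordered Stone locale whose order has an open source map, and an \emph{Esakia frame} is a Stone frame with a suitable closure operator. There is a `weak' version for lattice maps and a `strong' version for Heyting maps. The precise statement is Theorem~\ref{thm:main}.

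The only earlier proof we know is the original one. It first builds an adjunction between localic relations and join-preserving operators on arbitrary frames, and then carries each axiom across it. Our purpose is to give a simpler proof. It is \emph{constructive}: excluded middle and choice are not used, and finiteness is understood in Kuratowski's sense.

The idea is to start from the lattice of upper clopens. A sublattice $A$ of the clopens of a Stone locale defines a closed preorder $R_A$, in which $x$ lies below $y$ when every member of $A$ containing $x$ contains $y$. Let $s,t$ be its source and target maps. For $c$ clopen and $U$ open we prove the \emph{interpolation} property
\[
t^{-1}c\leq s^{-1}U
\quad\iff\quad
c\leq\neg a\leq U\text{ for some }a\in A.
\]
Taking $U=c$ recovers $A$ from $R_A$, which gives Townsend's theorem. Letting $U$ vary shows that $s$ is open iff there is a least $\neg a$ above each $c$. When $A$ generates the clopens, this says that $A$ is a Heyting algebra, and the assignment of that least element is the operator of an Esakia frame. Finally, the case $U=\bot$ of a two-locale version identifies the p-morphisms. So in the following diagram only the diagonal equivalence has to be constructed, and $\cone$ turns out to be an isomorphism of categories.
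\[
\begin{tikzcd}[column sep=5em,row sep=3em]
\HFrm^\op \ar[r,"\mathscr{B}"] \ar[d,"K"'] & \ELoc \ar[d,"\cone"]\\
\Heyt^\op \ar[r,"\patch"'] \ar[ur,"\spec" description] & \EFrm^\op
\end{tikzcd}
\]

Several ingredients have precedents. The description of Heyting algebras by an adjoint to their Boolean embedding goes back to McKinsey and Tarski~\cite{MT46}. It is used for spatial Esakia duality by Gehrke~\cite{Geh14} and by Hofmann and Nora~\cite[\S3]{HN14}. The relation `some member of $A$ lies in between' is a \emph{lattice subordination} in the sense of Bezhanishvili~\cite{Bez13}, whose point-set treatment of Priestley and Esakia duality is the closest classical counterpart of our approach. Our lemma is a variant of the known interpolation property of cocomma squares of lattices, for which see~\cite[\S2.12]{Che20} and~\cite{DLY26}. From~\cite{vdS26b} we take the definitions, the idea of detecting p-morphisms by density, and a few short calculations that are credited where they occur. No result of that paper or of~\cite{Tow97} is assumed. Our contribution is the reduction of the whole localic duality to interpolation.

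\medskip
\noindent\emph{Overview.} Section~\ref{sec:prelim} fixes notation and lists the standard facts we use. Section~\ref{sec:interp} proves the interpolation lemma. It is applied to ordered Stone locales in Section~\ref{sec:osl}, and to Esakia locales, Esakia frames and their morphisms in Section~\ref{sec:esakia}. Section~\ref{sec:main} assembles the duality, and Section~\ref{sec:concl} compares the two proofs.

\section{Preliminaries}\label{sec:prelim}
General references are~\cite{Joh82,PP12}, and~\cite{JT84} for constructive locale theory.

\subsection{Lattice theory}\label{sec:lattices}
Lattices are bounded and distributive, and sublattices and lattice maps respect the bounds. They form the category $\DLat$. We write $\Heyt_\circ$ for Heyting algebras with lattice maps, and $\Heyt_\bullet$ for Heyting algebras with lattice maps that preserve~$\to$. The subscript $\diamond$ stands for either $\circ$ or~$\bullet$.

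Let $A$ be a sublattice of a Boolean algebra $B$. Then $\neg A:=\{\neg a:a\in A\}$ is also a sublattice. A \emph{patch} is an element $a\wedge\neg a'$ with $a,a'\in A$. By disjunctive normal form, the finite joins of patches make up the Boolean subalgebra generated by~$A$. We say $A$ is \emph{generating} if this subalgebra is~$B$.

Every lattice $A$ is a generating sublattice of a Boolean algebra $\bool{A}$ such that lattice maps from $A$ to Boolean algebras extend uniquely to $\bool{A}$; see~\cite{Per57,MV12} for constructive proofs. Write $\bool{g}$ for the map induced by a lattice map~$g$. Whenever $A$ is generating in $B$, the extension $\bool{A}\to B$ is an isomorphism (compare~\cite[\S7]{vdS26b}). Indeed, it is onto, and its kernel is trivial because in both algebras $a\wedge\neg a'=\bot$ iff $a\leq a'$.

\subsection{Coherent, Heyting and Stone frames}
A frame $L$ is \emph{coherent} if its compact elements $K(L)$ form a sublattice and a join-basis. Morphisms in $\CohFrm$ are frame maps that preserve compact elements. Taking compact elements and taking ideals gives an equivalence $\CohFrm\simeq\DLat$, with functors $K$ and $\idl$~\cite[\S II.3]{Joh82}. We identify elements with their principal ideals.

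A \emph{Heyting frame} is a coherent frame $H$ in which $K(H)$ is closed under implication. It is enough that $K(H)$ be a Heyting algebra, since the universal property of an implication can be tested on a join-basis. The morphisms of $\HFrm_\diamond$ are the coherent maps $h$ with $K(h)$ in $\Heyt_\diamond$. Thus, as in~\cite{BCM23}, $K$ and $\idl$ restrict to
\begin{equation}\label{eq:hfrm}
\HFrm_\diamond\simeq\Heyt_\diamond .
\end{equation}

A locale $X$, or its frame $\Opens X$, is \emph{Stone} if it is compact and its complemented opens form a join-basis. The compact opens are then exactly the complemented ones. We call them \emph{clopens} and denote their Boolean algebra by $KX$. Up to isomorphism, Stone frames are the ideal frames of Boolean algebras. Frame maps between them preserve clopens and their complements.

A locale map $e$ is an epimorphism iff $e^{-1}$ is injective, and it is \emph{dense} if $e^{-1}W=\bot$ implies $W=\bot$. We recall the following standard fact.

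\begin{lemma}\label{lem:dense}
A map $e$ between Stone locales is an epimorphism iff it is dense.
\end{lemma}
\begin{proof}
Injectivity of $e^{-1}$ gives density. Conversely, let $e$ be dense and $e^{-1}W\leq e^{-1}W'$. For clopen $p\leq W$, compactness of $e^{-1}p$ gives a clopen $q\leq W'$ with $e^{-1}(p\wedge\neg q)=\bot$. Then $p\leq q$, so $W\leq W'$.
\end{proof}

\subsection{Products and sublocales}\label{sec:products}
The frame $\Opens(X\times Y)$ consists of the down-closed subsets of $\Opens X\times\Opens Y$ that are closed under arbitrary joins in each coordinate separately~\cite[\S II.2.12]{Joh82}. The least such subset containing $(U,V)$ is the \emph{rectangle} $U\otimes V$. Rectangles form a join-basis, and $(x,y)^{-1}(U\otimes V)=x^{-1}U\wedge y^{-1}V$.

A map $g$ factors through the \emph{closed} sublocale with \emph{open complement} $u$ iff $g^{-1}u=\bot$. Opens $W,W'$ satisfy $W\leq W'$ after restriction to that sublocale iff $W\leq W'\vee u$. \emph{Open} sublocales $\mathfrak{o}(U)$ are ordered as the opens $U$ are, and have preimages $g^{-1}[\mathfrak{o}(U)]=\mathfrak{o}(g^{-1}U)$. Images satisfy $g[S]\subseteq T$ iff $S\subseteq g^{-1}[T]$. For all this see~\cite[\S\S III.4, III.6]{PP12}.

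\subsection{Localic partial orders}
By a \emph{point} of $X$ we always mean a generalised point, that is, a map $x\colon Z\to X$ from an arbitrary locale. Points occurring in one formula share their domain. A sublocale is determined by its points, since its inclusion is one of them.

A \emph{relation} is a sublocale $R$ of a product $X\times Y$. Its projections $s\colon R\to X$ and $t\colon R\to Y$ are the \emph{source} and \emph{target} maps. We write $x\,R\,y$ if $(x,y)$ factors through $R$; in particular $s\,R\,t$.

A relation on $X$ is \emph{reflexive}, \emph{transitive} or \emph{anti-symmetric} if the usual condition holds for all points. These conditions restate the inclusions $\Delta\subseteq R$, $R\circ R\subseteq R$ and $R\cap R^\op\subseteq\Delta$. (For the second, $R\circ R$ is the image of $R\times_XR\to X\times X$, so it lies in $R$ iff this map factors through~$R$.) A map $f\colon(X,R)\to(Y,Q)$ is \emph{monotone} if $x\,R\,x'$ implies $fx\,Q\,fx'$, or equivalently if $fs\,Q\,ft$ for the projections $s,t$ of~$R$.

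\section{Interpolation}\label{sec:interp}
In this section $X$ and $Y$ are Stone locales. We first record an induction principle for clopen rectangles, and then deduce the interpolation lemma.

\subsection{Bi-ideals}
Call $J\subseteq KX\times KY$ a \emph{bi-ideal} if it is an ideal in each coordinate when the other is fixed. Put $w_J:=\bigvee\{b\otimes c:(b,c)\in J\}$.

\begin{lemma}\label{lem:biideal}
If $J$ is a bi-ideal and $b,c$ are clopens with $b\otimes c\leq w_J$, then $(b,c)\in J$.
\end{lemma}
\begin{proof}
Let $\hat J$ be the set of pairs of opens $(U,V)$ such that every pair of clopens below $(U,V)$ lies in~$J$. It is down-closed and contains~$J$. For fixed $V$, the set
\[
I:=\{b'\in KX:(b',c')\in J\text{ for all clopen }c'\leq V\}
\]
is an ideal, so by compactness $(U,V)\in\hat J$ iff $U\leq\bigvee I$. Hence $\hat J$ is closed under joins in the first coordinate, and by symmetry in the second. It is therefore an element of $\Opens(X\times Y)$ above $w_J$. So $(b,c)\in\hat J$, and thus $(b,c)\in J$.
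\end{proof}

\begin{corollary}\label{cor:stone}
A closed sublocale $P$ of $X\times Y$ is Stone, with a join-basis of clopens
\[
[b,c]:=s^{-1}b\wedge t^{-1}c\qquad(b\in KX,\ c\in KY).
\]
\end{corollary}
\begin{proof}
These elements are the restrictions of the clopen rectangles, so they are complemented and form a join-basis. Given a directed cover of $P$, let $J$ be the bi-ideal of pairs $(b,c)$ such that $[b,c]$ lies below a member of the cover. Then $w_J$ contains the open complement of $P$ and restricts to $\top$ on $P$, so $w_J=\top$. By Lemma~\ref{lem:biideal} we get $(\top,\top)\in J$, so $P$ is compact.
\end{proof}

\subsection{The preorder of a sublattice}
Spatially, a family of sets defines a preorder in which $x\not\leq y$ when some member contains $x$ and omits~$y$. This has a direct localic form.

\begin{definition}
For a sublattice $A\subseteq KY$, let $R_A$ be the closed relation on $Y$ with open complement $\bigvee_{a\in A}a\otimes\neg a$. For a map $f\colon X\to Y$, let $P_f\subseteq X\times Y$ be the closed relation with open complement $u_f:=\bigvee_{a\in A}f^{-1}a\otimes\neg a$.
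\end{definition}

By Section~\ref{sec:products}, $x\,R_A\,y$ holds iff $x^{-1}a\wedge y^{-1}\neg a=\bot$ for all $a\in A$. That is,
\begin{equation}\label{eq:points}
x\,R_A\,y
\iff \forall a\in A:\ x^{-1}a\leq y^{-1}a
\iff \forall d\in\neg A:\ y^{-1}d\leq x^{-1}d .
\end{equation}
In the same way $x\,P_f\,y$ iff $fx\,R_A\,y$. Note that $P_{\mathrm{id}}=R_A$.

\begin{lemma}[Interpolation]\label{lem:interp}
For $b\in KX$, $c\in KY$ and $U\in\Opens X$:
\[
[b,c]\leq s^{-1}U\text{ in }\Opens P_f
\quad\iff\quad
\exists d\in\neg A:\ c\leq d\text{ and }b\wedge f^{-1}d\leq U.
\]
\end{lemma}
\begin{proof}
Suppose such a $d$ exists. Since $fs\,R_A\,t$, we get $t^{-1}c\leq t^{-1}d\leq s^{-1}f^{-1}d$ from~\eqref{eq:points}. Meeting with $s^{-1}b$ gives the left-hand side.

For the converse, fix $U$ and let $J$ be the set of pairs $(b,c)$ that have a witness~$d$. This set is down-closed. The pairs $(\bot,c)$ and $(b,\bot)$ have witnesses $\top$ and~$\bot$. If $d,d'$ witness $(b,c),(b',c)$, then $d\wedge d'$ witnesses $(b\vee b',c)$. If they witness $(b,c),(b,c')$, then $d\vee d'$ witnesses $(b,c\vee c')$. So $J$ is a bi-ideal.

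It contains $(b,\top)$ for each clopen $b\leq U$, with witness $\top$. It also contains $(f^{-1}a,\neg a)$ for each $a\in A$, with witness $\neg a$. Hence $(U\otimes\top)\vee u_f\leq w_J$. The left-hand side says that $b\otimes c\leq(U\otimes\top)\vee u_f$, so it implies $(b,c)\in J$ by Lemma~\ref{lem:biideal}.
\end{proof}

For $f=\mathrm{id}$ and $b=\top$ this reads, in $\Opens R_A$:
\begin{equation}\label{eq:interp}
t^{-1}c\leq s^{-1}U\quad\iff\quad\exists d\in\neg A:\ c\leq d\leq U.
\end{equation}

\section{Ordered Stone locales}\label{sec:osl}
We now show that an ordered Stone locale amounts to a Stone locale with a generating lattice of clopens. For a relation $R$ on a Stone locale $X$ and a sublocale $S$ of $X$, put $\down S:=s[t^{-1}[S]]$. The set of \emph{upper} clopens is
\[
K_\down(X,R):=\{c\in KX:\down\mathfrak{o}(\neg c)=\mathfrak{o}(\neg c)\}.
\]

\begin{definition}[\cite{Tow97}]
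An \emph{ordered Stone locale} is a Stone locale $X$ with a closed partial order $R$ whose open complement is $\bigvee\{c\otimes\neg c:c\in K_\down(X,R)\}$. With monotone maps, these form the category $\OSLoc$.
\end{definition}

If $R$ is reflexive then $S\subseteq\down S$, since a point $x$ of $S$ is the source of the point $(x,x)$ of $t^{-1}[S]$. The reverse inclusion holds iff $t^{-1}[S]\subseteq s^{-1}[S]$. So for reflexive $R$ and clopen~$c$,
\begin{equation}\label{eq:upper}
c\in K_\down(X,R)\iff t^{-1}\neg c\leq s^{-1}\neg c\iff s^{-1}c\leq t^{-1}c .
\end{equation}
In particular $K_\down(X,R)$ is a sublattice, and every ordered Stone locale has the form $(X,R_A)$ with $A=K_\down(X,R)$.

\begin{proposition}\label{prop:osl}
Let $X,Y$ be Stone locales with sublattices $A\subseteq KX$ and $A'\subseteq KY$. Then:
\begin{enumerate}
\item $R_A$ is a preorder and $K_\down(X,R_A)=A$;
\item $(X,R_A)$ is an ordered Stone locale iff $A$ is generating;
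\item $f\colon(X,R_A)\to(Y,R_{A'})$ is monotone iff $f^{-1}$ maps $A'$ into~$A$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Reflexivity and transitivity are immediate from~\eqref{eq:points}. By~\eqref{eq:upper} and~\eqref{eq:interp}, a clopen $c$ is upper iff $\neg c\leq d\leq\neg c$ for some $d\in\neg A$, that is, iff $c\in A$.

(ii) By (i), only anti-symmetry is in question. Let $G$ be the Boolean subalgebra generated by~$A$. By~\eqref{eq:points}, we have both $x\,R_A\,y$ and $y\,R_A\,x$ iff $x^{-1}$ and $y^{-1}$ agree on $A$, iff they agree on~$G$. As $G=\neg G$, this means $x\,R_G\,y$. Likewise $x=y$ iff $x\,R_{KX}\,y$. So $R_A$ is anti-symmetric iff $R_G=R_{KX}$, which by (i) holds iff $G=KX$.

(iii) By~\eqref{eq:points}, $fs\,R_{A'}\,ft$ says that $s^{-1}f^{-1}a\leq t^{-1}f^{-1}a$ for all $a\in A'$. By~\eqref{eq:upper} and (i), this inequality means $f^{-1}a\in A$.
\end{proof}

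We therefore have a functor $K_\down\colon\OSLoc\to\DLat^\op$, sending $f$ to the restriction of $f^{-1}$. We also have a functor
\[
\spec\colon\DLat^\op\longrightarrow\OSLoc;\qquad A\longmapsto(X_A,R_A),\qquad \Opens X_A:=\idl(\bool{A}),
\]
sending $g$ to the map with inverse image $\idl(\bool{g})$. The next result is Townsend's theorem, stated for lattices.

\begin{corollary}\label{cor:priestley}
The functors $K_\down$ and $\spec$ form an equivalence $\OSLoc\simeq\DLat^\op$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:osl}(i) we have $K_\down\spec A=A$, naturally in~$A$. If $(X,R_A)$ is an ordered Stone locale, then $A$ is generating by (ii), so Section~\ref{sec:lattices} gives $\idl(\bool{A})\cong\idl(KX)\cong\Opens X$. This isomorphism is the identity on $A$, so by (iii) it is an isomorphism in $\OSLoc$. It is natural because frame maps out of $\idl(\bool{A})$ are determined on~$A$.
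\end{proof}

\section{Esakia locales and frames}\label{sec:esakia}
The definitions in this section are those of~\cite{vdS26b}. We express each of them in terms of the lattice of upper clopens.

\subsection{Esakia locales}
A locale map $s$ is \emph{open} if $s^{-1}$ has a left adjoint $s_!$ obeying the Frobenius law $s_!(W\wedge s^{-1}U)=s_!W\wedge U$.

\begin{definition}
An ordered Stone locale $(X,R)$ is an \emph{Esakia locale} if $s\colon R\to X$ is open. Its \emph{cone} is the join-preserving map $\Down:=s_!t^{-1}$ on $\Opens X$.
\end{definition}

Spatially $\Down c$ is the down-closure of $c$, so we expect it to be the least lower clopen above~$c$.

\begin{proposition}\label{prop:eloc}
For an ordered Stone locale $(X,R_A)$ the following are equivalent:
\begin{enumerate}
\item $A$ is a Heyting algebra;
\item for every clopen $c$ there is a least element $\bar c$ of $\neg A$ above $c$;
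\item $(X,R_A)$ is an Esakia locale.
\end{enumerate}
In that case $\Down c=\bar c$ for all clopens $c$, and for $a,a'\in A$:
\begin{equation}\label{eq:patch}
\Down(a\wedge\neg a')=\neg(a\to a').
\end{equation}
\end{proposition}
\begin{proof}
(i)$\Leftrightarrow$(ii), following~\cite{MT46}. For $a,a',z\in A$ we have $a\wedge\neg a'\leq\neg z$ iff $z\wedge a\leq a'$. So $a\to a'$ exists iff $\overline{a\wedge\neg a'}$ does, and then they are complements. Every clopen $c$ is a finite join of patches $p_i$, and if each $\bar p_i$ exists then $\bigvee_i\bar p_i$ serves as~$\bar c$.

(ii)$\Rightarrow$(iii). Lemma~\ref{lem:interp} now says that $[b,c]\leq s^{-1}U$ iff $b\wedge\bar c\leq U$. Since the $[b,c]$ form a join-basis, the map
\[
s_!W:=\bigvee\{b\wedge\bar c:[b,c]\leq W\}
\]
is left adjoint to $s^{-1}$, and $s_![b,c]=b\wedge\bar c$. Both sides of the Frobenius law preserve joins in $W$ and in~$U$. For $W=[b,c]$ and clopen $U$, both equal $b\wedge U\wedge\bar c$.

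(iii)$\Rightarrow$(ii). By adjointness, \eqref{eq:interp} says that $\Down c\leq U$ iff $c\leq d\leq U$ for some $d\in\neg A$. So $\Down c$ lies below every element of $\neg A$ above~$c$. Taking $U=\Down c$ shows that it also lies above one of them. Hence $\Down c=\bar c$, and~\eqref{eq:patch} follows from the first paragraph.
\end{proof}

\subsection{Esakia frames}
These axiomatise the pairs $(\Opens X,\Down)$.

\begin{definition}
A frame $E$ with a function $\dc\colon E\to E$ is an \emph{Esakia frame} if:
\begin{enumerate}[label=(E\arabic*),start=0]
\item $\dc$ preserves all joins;
\item $E$ is Stone;
\item $\dc$ is a closure operator;
\item $U\otimes V\leq((U\wedge\dc V)\otimes V)\vee O$ for all $U,V\in E$, where
\[
O:=\bigvee\{U'\otimes V':U'\wedge\dc V'=\bot\};
\]
\item $K_\dc(E):=\{c\in K(E):\dc\neg c=\neg c\}$ generates the Boolean algebra $K(E)$.
\end{enumerate}
For $E=\Opens X$, the \emph{induced relation} $R_\dc$ is the sublocale of $X\times X$ obtained by imposing the equations $U\otimes V=(U\wedge\dc V)\otimes V$.
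\end{definition}

The map $(x,y)^{-1}$ respects these equations iff $x^{-1}U\wedge y^{-1}V\leq x^{-1}\dc V$ for all $U,V$. It suffices to take $U=\top$ and, by (E0), to take $V$ clopen. Thus
\begin{equation}\label{eq:induced}
x\,R_\dc\,y\quad\iff\quad\forall c\in KX:\ y^{-1}c\leq x^{-1}\dc c .
\end{equation}

Axiom (E3) has a simpler form. One direction of the next lemma is proved in~\cite[\S6]{vdS26b}, and the other uses a splitting of rectangles from~\cite[\S7]{vdS26b}.

\begin{lemma}\label{lem:closed}
Given \textup{(E0)} and \textup{(E1)}, axiom \textup{(E3)} holds iff $\dc$ preserves clopens.
\end{lemma}
\begin{proof}
If $\dc$ preserves clopens, then for clopen $c\leq V$,
\[
U\otimes c=((U\wedge\dc c)\otimes c)\vee((U\wedge\neg\dc c)\otimes c)\leq((U\wedge\dc V)\otimes V)\vee O.
\]
The join over $c$ is (E3).

Conversely, assume (E3) and fix a clopen~$k$. Let $J$ consist of the pairs of clopens $(b,c)$ such that $b\wedge\dc c\leq k'\leq\dc k$ for some clopen~$k'$. It is a bi-ideal, because $b\wedge\dc c$ preserves finite joins in each variable. It contains every pair with $b\leq\dc k$ and every pair with $b\wedge\dc c=\bot$. So $\top\otimes k\leq(\dc k\otimes k)\vee O\leq w_J$. By Lemma~\ref{lem:biideal} we get $(\top,k)\in J$, which says that $\dc k$ is clopen.
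\end{proof}

\begin{proposition}\label{prop:efrm}
The assignments
\[
\cone\colon(X,R)\longmapsto(\Opens X,\Down)
\quad\text{and}\quad
\rel\colon(\Opens X,\dc)\longmapsto(X,R_\dc)
\]
are inverse bijections between Esakia locales and Esakia frames. Moreover, $K_\Down(\Opens X)=K_\down(X,R)$.
\end{proposition}
\begin{proof}
Let $(X,R_A)$ be an Esakia locale. Axioms (E0) and (E1) are clear. On clopens $\Down$ is the closure operator $c\mapsto\bar c$, whose fixed points are~$\neg A$. This gives (E2) by taking joins, (E3) by Lemma~\ref{lem:closed}, and $K_\Down(\Opens X)=A$, whence (E4).

By~\eqref{eq:induced}, $x\,R_\Down\,y$ says that $y^{-1}c\leq x^{-1}\bar c$ for all clopens~$c$. Taking $c\in\neg A$ shows that this implies $x\,R_A\,y$. It also follows from $x\,R_A\,y$, since then $y^{-1}c\leq y^{-1}\bar c\leq x^{-1}\bar c$. So $R_\Down=R_A$.

It remains to see that every Esakia frame $(\Opens X,\dc)$ arises in this way. The fixed points of a join-preserving closure operator are closed under finite meets and joins. Hence $A:=K_\dc(\Opens X)$ is a sublattice, and it is generating by (E4). For clopen $c$ the element $\dc c$ is clopen by Lemma~\ref{lem:closed}, so it is the least element of $\neg A$ above~$c$. By Propositions~\ref{prop:osl} and~\ref{prop:eloc}, $(X,R_A)$ is an Esakia locale whose cone agrees with $\dc$ on clopens, and hence everywhere.
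\end{proof}

\subsection{The morphisms}
A monotone map $f\colon(X,R)\to(Y,Q)$ induces a map into the pullback of $f$ and the source map of $Q$:
\[
e\colon R\longrightarrow X\times_YQ;\qquad(x,x')\longmapsto(x,(fx,fx')).
\]
It is called a \emph{p-morphism} if $e$ is an epimorphism. Spatially, this says that everything above $fx$ is the image of something above~$x$.

\begin{definition}
Esakia locales form a category $\ELoc_\circ$ with monotone maps, and a category $\ELoc_\bullet$ with p-morphisms. Esakia frames form a category $\EFrm_\circ$ with the frame maps $h$ satisfying $\dc h\leq h\dc$, and a category $\EFrm_\bullet$ with those satisfying $\dc h=h\dc$.
\end{definition}

\begin{proposition}\label{prop:mor}
Let $(X,R_A)$ and $(Y,R_{A'})$ be Esakia locales, and let $f\colon X\to Y$ be a locale map.
\begin{enumerate}
\item $f$ is monotone iff $\Down f^{-1}\leq f^{-1}\Down$, iff $f^{-1}$ maps $A'$ into~$A$.
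\item A monotone $f$ is a p-morphism iff $\Down f^{-1}=f^{-1}\Down$, iff $f^{-1}\colon A'\to A$ preserves implication.
\end{enumerate}
\end{proposition}
\begin{proof}
The maps $\Down f^{-1}$ and $f^{-1}\Down$ preserve joins, so they can be compared on clopens, or just on patches.

(i) The outer conditions are equivalent by Proposition~\ref{prop:osl}(iii). If they hold and $c$ is clopen, then $f^{-1}\Down c$ is an element of $\neg A$ above $f^{-1}c$, and hence above $\Down f^{-1}c$. Conversely, for $d\in\neg A'$ the inequality gives $\Down f^{-1}d\leq f^{-1}d$, so $f^{-1}d\in\neg A$.

(ii) By~\eqref{eq:patch}, the two maps send a patch $a\wedge\neg a'$ to $\neg(f^{-1}a\to f^{-1}a')$ and to $\neg f^{-1}(a\to a')$, respectively. This proves the second equivalence.

For the first, the points of $X\times_YR_{A'}$ are the pairs $(x,y)$ with $fx\,R_{A'}\,y$. So this pullback is $P_f$, and $e(x,x')=(x,fx')$, which gives $e^{-1}[b,c]=[b,f^{-1}c]$. By Corollary~\ref{cor:stone} and Lemma~\ref{lem:dense}, $f$ is a p-morphism iff $e$ is dense. Density can be tested on the basis elements $[b,c]$. Applying Lemma~\ref{lem:interp} with $U=\bot$, to $R_A$ and then to $P_f$, we find
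\begin{align*}
e^{-1}[b,c]=\bot&\iff b\wedge\Down f^{-1}c=\bot,\\
[b,c]=\bot&\iff b\wedge f^{-1}\Down c=\bot.
\end{align*}
Hence $e$ is dense if $\Down f^{-1}=f^{-1}\Down$. Conversely, if $e$ is dense, then $b=\neg\Down f^{-1}c$ gives $f^{-1}\Down c\leq\Down f^{-1}c$, and (i) gives the other inequality.
\end{proof}

\section{Restricting Townsend's equivalence}\label{sec:main}
It remains to recognise the specific functors of~\cite{Tow97,vdS26b}. We omit the superscript $\op$ on functors.

Townsend's functor $\mathscr{C}\colon\OSLoc\to\CohFrm^\op$ is $\idl\circ K_\down$. His functor $\mathscr{B}$ sends a coherent map $h$ to $\idl(\bool{K(h)})$, and a coherent frame $L$ with $A=K(L)$ to $(X_A,R_L)$. Here $R_L$ is the closed relation whose open complement is the join of the elements
\[
\bigwedge_i\bigl((a_i\otimes\top)\vee(\top\otimes\neg a_i')\bigr),
\]
taken over the finite families $(a_i,a_i')$ in $A$ with $\bigwedge_i(a_i\vee\neg a_i')=\bot$. The next proof is a calculation from~\cite[\S8]{vdS26b}, carried out on points.

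\begin{lemma}\label{lem:townsend}
We have $\mathscr{B}=\spec\circ K$.
\end{lemma}
\begin{proof}
We must show $R_L=R_A$. Now $x\,R_L\,y$ says that $\bigwedge_i(x^{-1}a_i\vee y^{-1}\neg a_i')=\bot$ for every family as above. If $x\,R_A\,y$, this meet lies below $y^{-1}\bigwedge_i(a_i\vee\neg a_i')=\bot$. Conversely, if $x\,R_L\,y$, the family $(a,\top),(\bot,a)$ gives $x^{-1}a\wedge y^{-1}\neg a=\bot$ for each $a\in A$.
\end{proof}

The functors $\cone$ and $\rel$ act on objects as in Proposition~\ref{prop:efrm}, and exchange $f$ with $f^{-1}$. The functor $K_\dc$ sends $(E,\dc)$ to $K_\dc(E)$ and restricts morphisms. Lastly, $\patch$ sends a map $g$ to $\idl(\bool{g})$, and a Heyting algebra $A$ to $\idl(\bool{A})$ with the operator
\[
\dc_AU:=\bigvee\{\neg(a\to a'):a,a'\in A,\ a\wedge\neg a'\leq U\}.
\]
That these functors are well defined is part of the theorem.

\begin{theorem}[Localic Esakia duality, {\cite[\S\S6--8]{vdS26b}}]\label{thm:main}
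For $\diamond\in\{\circ,\bullet\}$:
\begin{enumerate}
\item $\cone$ and $\rel$ are inverse isomorphisms $\ELoc_\diamond\cong\EFrm_\diamond^\op$;
\item $K_\dc$ and $\patch$ form an equivalence $\EFrm_\diamond\simeq\Heyt_\diamond$, and $\idl\circ K_\dc$ and $\patch\circ K$ form an equivalence $\EFrm_\diamond\simeq\HFrm_\diamond$;
\item $\mathscr{B}$ and $\mathscr{C}$ restrict to an equivalence $\HFrm_\diamond^\op\simeq\ELoc_\diamond$, and these restrictions satisfy
\[
\mathscr{B}=\rel\circ\patch\circ K
\qquad\text{and}\qquad
\mathscr{C}=\idl\circ K_\dc\circ\cone .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Proposition~\ref{prop:efrm} on objects and Proposition~\ref{prop:mor} on morphisms.

By Propositions~\ref{prop:eloc} and~\ref{prop:mor}, an object or morphism of $\OSLoc$ lies in $\ELoc_\diamond$ exactly when its image under $K_\down$ lies in $\Heyt_\diamond$. Also, any lattice isomorphism between Heyting algebras preserves implication. So the functors $K_\down$ and $\spec$, together with the natural isomorphisms of Corollary~\ref{cor:priestley}, restrict to an equivalence
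\begin{equation}\label{eq:core}
\ELoc_\diamond\simeq\Heyt_\diamond^\op .
\end{equation}

By Proposition~\ref{prop:efrm} we have $K_\dc\circ\cone=K_\down$. For a Heyting algebra $A$, the cone of $\spec A$ preserves joins and the patches form a join-basis, so~\eqref{eq:patch} shows that this cone is~$\dc_A$. Hence $\patch=\cone\circ\spec$. Part (ii) follows by composing~\eqref{eq:core} with (i), and then with~\eqref{eq:hfrm}.

Finally, $\mathscr{B}=\spec\circ K$ by Lemma~\ref{lem:townsend}, and $\mathscr{C}=\idl\circ K_\down$. These functors therefore restrict to the composite of~\eqref{eq:hfrm} and~\eqref{eq:core}. Substituting $\spec=\rel\circ\patch$ and $K_\down=K_\dc\circ\cone$ gives the two equations in (iii).
\end{proof}

\section{Conclusion}\label{sec:concl}
An Esakia locale and an Esakia frame are two descriptions of a Stone locale with a generating lattice of clopens that is a Heyting algebra. Lemma~\ref{lem:interp} is what connects this lattice to the localic order.

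\subsection{Discussion}
We end by comparing the argument with that of~\cite{vdS26b}.
\begin{enumerate}[label=(\arabic*)]
\item The original proof imports Townsend's equivalence and his normal form for clopens. Here both are proved, in Proposition~\ref{prop:osl} and Corollary~\ref{cor:priestley}.

\item It analyses $R_\dc$ through saturated elements, studies the fixed points of an adjunction, and obtains transitivity from a result of~\cite{vdS26a} on composites of relations. Here $R_A$ is a closed preorder from the start, and $R_\dc=R_A$ follows by comparing~\eqref{eq:points} with~\eqref{eq:induced}.

\item Its treatment of p-morphisms uses pullback stability of open maps, regular locales and the localic Tychonoff theorem. Here these are replaced by Lemma~\ref{lem:dense}, Corollary~\ref{cor:stone} and two instances of interpolation.

\item It verifies the Esakia frame axioms for $\dc_A$ one by one, and builds a separate unit and counit for $\EFrm\simeq\Heyt$. Here $\dc_A$ is recognised as the cone of an Esakia locale, so neither step is needed.

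\item The adjunction $\cone\dashv\rel$ of~\cite[\S4]{vdS26b} holds for arbitrary frames and has an interest of its own. We neither use nor reprove it. Its unit and counit are identities on the underlying locales, so Theorem~\ref{thm:main}(i) includes the assertion that it restricts to an equivalence on Esakia locales and frames.
\end{enumerate}

\end{document}
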